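\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Se}{\mathcal S_\varepsilon}
\newcommand{\Oin}{\mathcal O_{\rm in}}
\newcommand{\Oout}{\mathcal O_{\rm out}}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\begin{document}

\title{Correlations Beyond the Particle Horizon\\ in Every Hadamard State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Robertson-Walker spacetime with a particle horizon contains regions whose causal pasts do not meet. We prove that the Klein-Gordon field is correlated between such regions in every Hadamard state and in every adiabatic vacuum. For minimal coupling the only assumption is that the scale factor stays bounded at early times. We construct pairs of field operators with disjoint pasts whose correlation coefficient converges, in all these states, to one and the same number $\rho\ge 1/\sqrt2$, and we determine their limiting joint distribution. The constant $1/\sqrt2$ is optimal. If the potential in the mode equation is $c\eta^{-\beta}$ at small conformal time $\eta$, a Hadamard state without correlations beyond the horizon exists if and only if $c>0$ and $\beta>2$.
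\end{abstract}

\section{Introduction}

In this paper we decide, for the free scalar field, whether events with disjoint causal pasts in a big bang universe can be statistically independent. Independence is a standard assumption in the theory of causal sources of cosmic structure (see e.g.\ Turok \cite{Turok}). Wald \cite{Wald} argued that quantum fields should violate it. Following this suggestion, Trucks \cite{Trucks} proposed to compare
\[
 \langle \E_f(\mathcal B_1)\,\E_{\tilde f}(\mathcal B_2)\rangle
 \qquad\mbox{with}\qquad
 \langle \E_f(\mathcal B_1)\rangle\,\langle\E_{\tilde f}(\mathcal B_2)\rangle ,
\]
where $\E_f$ is the spectral measure of the field operator $\varphi(f)$. He derived formulae for correlations in adiabatic vacuum states, but could not evaluate them for spacelike separated regions. The influence of the horizon was left open.

Correlations are now known to be present in many particular states. The Reeh-Schlieder property, which implies them, holds for analytic Hadamard states on analytic spacetimes \cite{SVW,GW}. On smooth spacetimes Sanders \cite{Sanders09} obtained it for suitably constructed states, and Verch and Werner \cite{VW} deduced from it that entanglement can be distilled across horizons. Explicit computations exist for the de Sitter vacuum \cite{MP,RAB}. On the other hand, Sanders \cite{Sanders23} constructed Hadamard states which are separable between given spacelike separated regions. On Minkowski spacetime he even found Hadamard states whose correlations have arbitrarily short range. So the results on particular states leave open whether the universe could have started in a physical state with no correlations beyond the horizon.

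We show that it could not. Let $r$ be the comoving distance from a point and let $\eta>0$ be conformal time. The regions
\begin{equation}\label{regions}
 \Oin=\{r<r_0-\eta\},\qquad \Oout=\{r>r_0+\eta\}
\end{equation}
have disjoint pasts. Suppose that the field is minimally coupled and that the scale factor is bounded near $\eta=0$. We construct test functions $f_n$ in $\Oin$ and $\tilde f_n$ in $\Oout$ such that the correlation coefficient of $\varphi(f_n)$ and $\varphi(\tilde f_n)$ tends to a number $\rho\ge1/\sqrt2$ in every Hadamard state and in every adiabatic vacuum. If the state is also quasifree, or locally normal to such a state, then for $\Delta=[0,\infty)$
\[
 \langle \E_{f_n}(\Delta)\E_{\tilde f_n}(\Delta)\rangle-
 \langle \E_{f_n}(\Delta)\rangle\langle\E_{\tilde f_n}(\Delta)\rangle
 \;\longrightarrow\;\frac{\arcsin\rho}{2\pi}\;\ge\;\frac18 .
\]
The mass, the spatial curvature and the radius $r_0$ are arbitrary. We assume no symmetry of the state, and no analyticity, monotonicity or asymptotic form of the scale factor. To our knowledge even the qualitative statement is new in this generality.

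If the field equation extends smoothly to $\eta=0$, the two regions touch in the extension. This is the situation of tangent regions studied by Summers and Werner \cite{SW}, and we borrow from them the use of test functions spread over many scales. In general the equation is singular at $\eta=0$, and its solutions cannot be controlled there. We avoid this difficulty by treating the radial variable as the evolution parameter. An outgoing wave just inside the light cone of the ball $r<r_0$ is the reflection, at an arbitrarily early time, of an ingoing wave which is asymptotically no larger. The sum of the two waves is an observable of $\Oin$. Its outgoing half is almost perfectly correlated with an outgoing wave just outside the light cone, and its ingoing half acts as independent noise. This gives the number $1/\sqrt2$.

The rest of the paper runs as follows. Section 2 treats the classical equation and states our conditions on the early universe. Sections 3 and 4 introduce the algebra and the states. The reflected waves are constructed in section 5, and the main theorem is proved in section 6. In section 7 we show that the constant cannot be improved, that the conditions on the spacetime cannot be dropped, and that the use of arbitrarily early times is unavoidable.

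\section{The classical field equation}

\subsection{Conformal time and the horizon}

Let $\Se$, $\varepsilon=1,0,-1$, be the three-sphere, Euclidean space or hyperbolic space, with metric $ds_\varepsilon^2$, distance $d$ and Laplacian $\Delta_\varepsilon$. A Robertson-Walker spacetime with a particle horizon has the form
\[
 \M=(0,\eta_+)\times\Se,\qquad ds^2=R(\eta)^2(-d\eta^2+ds_\varepsilon^2),
\]
where $0<\eta_+\le\infty$ and $R>0$ is smooth. The points $(\eta,y)$ and $(\eta',y')$ have disjoint causal pasts exactly when $d(y,y')\ge\eta+\eta'$. Each of the two disjoint regions (\ref{regions}) contains its own past.

We consider $(\Box-m^2-\xi\,\mathrm{Scal})\varphi=0$, where $\mathrm{Scal}$ is the scalar curvature. The case treated in \cite{Trucks} is $\xi=0$. For $\chi=R\varphi$ the equation reads
\begin{equation}\label{kg}
 \chi''+K^2\chi+U(\eta)\chi=0,
\end{equation}
where
\[
 K=(-\Delta_\varepsilon+\varepsilon)^{1/2}\ge0,\qquad
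 U=m^2R^2+(6\xi-1)\Big(\frac{R''}{R}+\varepsilon\Big).
\]

\subsection{Conditions at early times}

We will assume one of the following conditions, for some $\eta_1\in(0,\eta_+)$.
\begin{itemize}
\item[(A)] There is a constant $C$ such that $\int(|u'|^2-U|u|^2)\,d\eta\ge-C\int|u|^2d\eta$ for all $u\in C_0^\infty(0,\eta_1)$.
\item[(B)] There is a constant $Z$ such that $\liminf_{\tau\to0}\tau\int_\tau^{\eta_1}U_+\,d\eta<Z$, where $U_+=\max(U,0)$.
\end{itemize}
Condition (B) does not depend on $\eta_1$. It holds if $U\le C\eta^{-2}$ near $0$, and hence for all $m$ and $\xi$ if $R$ is a power of $\eta$ with exponent at least $-1$.

\begin{lemma}\label{semi}
(i) If $0\le\xi\le1/6$ and $mR$ is bounded near $\eta=0$, then (A) holds.

(ii) If (A) holds and $\eta_0\in(0,\eta_+)$, there is $\kappa>0$ such that
\[
 \int_\tau^{\eta_0}(|u'|^2-U|u|^2)\,d\eta\ge-\kappa^2\int_\tau^{\eta_0}|u|^2d\eta
\]
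for all $\tau\in(0,\eta_0)$ and all $u\in C^\infty[\tau,\eta_0]$ with $u(\tau)=0$.
\end{lemma}

\begin{proof}
(i) Put $s=1-6\xi\in[0,1]$ and $H=R'/R$, so that $R''/R=H'+H^2$. Integration by parts gives
\[
 \int\Big(|u'|^2+s\frac{R''}{R}|u|^2\Big)=\int\Big(|u'-sHu|^2+s(1-s)H^2|u|^2\Big)\ge0 .
\]
The remaining terms of $U$ are bounded near $0$.

(ii) Choose real smooth functions with $\zeta_1^2+\zeta_2^2=1$, such that $\zeta_2=0$ near $0$ and $\zeta_1=0$ for $\eta\ge\frac12\min(\eta_0,\eta_1)$. Then $|u'|^2=\sum_j\big(|(\zeta_ju)'|^2-\zeta_j'^2|u|^2\big)$. Extended by zero, $\zeta_1u$ is an $H^1$ function with compact support in $(0,\eta_1)$, so (A) applies to it. On $\supp\zeta_2\cap(0,\eta_0]$ the function $U$ is bounded.
\end{proof}

\subsection{Radial solutions}

Let $\Sigma_\varepsilon(r)=\sin r,\ r,\ \sinh r$ in the three cases. The map $v\mapsto v(r)/(\sqrt{4\pi}\,\Sigma_\varepsilon(r))$ is unitary from $L^2(0,\infty)$, or from $L^2(0,\pi)$ if $\varepsilon=1$, onto the radial functions in $L^2(\Se)$. It identifies $K^2$ with $-d^2/dr^2$ under Dirichlet conditions. Put $x=r-r_0$. Away from the centre and its antipode, radial solutions of (\ref{kg}) therefore correspond to solutions of
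\begin{equation}\label{radial}
 v_{\eta\eta}-v_{xx}+U(\eta)v=0 .
\end{equation}
Both (\ref{kg}) and (\ref{radial}) have propagation speed one.

\section{The Weyl algebra and its localization}

Fix a time $\eta_0$. Let $\D$ be the space of real Cauchy data $F=(u_0,u_1)$ for $(\chi,\chi')$ at $\eta_0$, with $u_j\in C_0^\infty(\Se)$. Its symplectic form is $\sigma(F,G)=\int(u_0v_1-u_1v_0)$, where $G=(v_0,v_1)$. The Weyl algebra is generated by unitaries $W(F)$ with
\[
 W(F)W(G)=e^{-i\sigma(F,G)/2}W(F+G),
\]
and in a regular representation $W(F)=e^{i\Phi(F)}$. The field operator $\varphi(f)$, for real $f\in C_0^\infty(\M)$, is $\Phi(F)$ with $F$ the data of $R\cdot Ef$. Here $E$ is the causal propagator.

We say that $F$ is \emph{localized at time $\tau$} in a subset of $\Se$ if the solution with data $F$ has, at time $\tau$, Cauchy data supported in a compact part $C$ of that subset. In that case $\Phi(F)=\varphi(f)$ for a real $f$ supported in any prescribed neighbourhood of $\{\tau\}\times C$ (see Dimock \cite{Dimock}).

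With $\Lambda=(1+K^2)^{1/2}$ we define two norms on $\D$:
\[
 \|F\|^2=\tfrac12\big(\|\Lambda^{1/2}u_0\|_2^2+\|\Lambda^{-1/2}u_1\|_2^2\big),\qquad
 |F|^2=\|u_0\|_2^2+\|\Lambda^{-1}u_1\|_2^2 .
\]
The real scalar product belonging to the first is written $(F,G)$.

\begin{defi}
A sequence $F_n\in\D$ is \emph{ultraviolet} if the supports lie in a fixed compact set, $\|F_n\|$ is bounded and $|F_n|\to0$.
\end{defi}

Ultraviolet sequences form a vector space, and they converge weakly to zero for $(\cdot,\cdot)$.

\section{Admissible states}

\subsection{Hadamard states and adiabatic vacua}

Only the leading singularity of the two-point function will matter.

\begin{defi}
A state $\omega$ with a two-point function is \emph{admissible} if
\[
 \omega(\Phi(F_n)^2)-\|F_n\|^2\to0
\]
for every $\eta_0$ and every ultraviolet sequence of data at $\eta_0$.
\end{defi}

Quasifree states are understood to have vanishing one-point function. We recall the homogeneous and isotropic Fock states of L\"uders and Roberts \cite[Thm.~2.3]{LR}. They are given by mode functions $T(\eta,k)$ with
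\begin{equation}\label{mode}
 T''+(k^2+U)T=0,\qquad T\ol{T'}-T'\ol T=i,
\end{equation}
whose Cauchy data are measurable and polynomially bounded in $k$. In such a state
\begin{equation}\label{twopoint}
 \langle\varphi(f)\varphi(\tilde f)\rangle=\langle\K f|\K\tilde f\rangle_{L^2},\qquad
 \K f=\int\ol T(\eta,K)\,R(\eta)^3f(\eta,\cdot)\,d\eta,
\end{equation}
and $\langle\Phi(F)^2\rangle=\|T(\eta_0,K)u_1-T'(\eta_0,K)u_0\|_2^2$. An adiabatic vacuum of any order \cite{Parker,LR} is a state of this kind. At its initial time $T'/T=-ik+O(1)$ as $k\to\infty$.

A state, not necessarily quasifree, is Hadamard if its two-point function satisfies the wavefront set condition of Radzikowski \cite{Rad}. We use the following standard facts \cite{FNW,Rad,Gerard}. The condition is conformally invariant. It holds everywhere if it holds near a Cauchy surface. It holds for the ground state of a massive field on $\mathbb R\times\Se$. Two Hadamard two-point functions differ by a smooth function. Adiabatic vacua of finite order need not be Hadamard \cite{JS}, so we treat them separately.

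\begin{lemma}\label{adm}
All adiabatic vacua and all Hadamard states are admissible.
\end{lemma}

\begin{proof}
For a mode function put $z_\pm=(kT\pm iT')/\sqrt{2k}$. By (\ref{mode}),
\[
 |z_+|^2-|z_-|^2=1,\qquad z_\pm'=\mp ikz_\pm\mp\frac{iU}{2k}(z_++z_-).
\]
Suppose that $z_-\to0$ as $k\to\infty$ at one time. By Gronwall's inequality the same is true at all times. Hence $2k|T|^2\to1$, $2|T'|^2/k\to1$ and $\Re(\ol TT')\to0$ at $\eta_0$. Since $T$ and $T'$ are bounded for bounded $k$, we obtain for every $\delta>0$
\[
 \big|\langle\Phi(F)^2\rangle-\|F\|^2\big|\le\delta\|F\|^2+C_\delta|F|^2 .
\]
So the state is admissible. This covers the adiabatic vacua.

Next we use the deformation argument of \cite{FNW}. Choose $U^{\rm ref}\in C^\infty(\mathbb R)$ equal to $U$ near $\eta_0$ and equal to $2$ at all sufficiently early times. Let $T^{\rm ref}$ solve (\ref{mode}) with this potential and be the mode function of the ground state at early times. Its data at $\eta_0$ define a Hadamard state on $\M$, which we call the reference state. It is admissible by the first part of the proof. Any other Hadamard two-point function differs from that of the reference state by a smooth function. For data supported in a fixed compact set, this difference contributes $O(|F|^2)$.
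\end{proof}

\subsection{The field operator on ultraviolet sequences}

A state is \emph{locally normal} to $\omega_0$ if, on the algebra of each bounded region, it is given by a density matrix in the GNS representation of $\omega_0$. This includes $\omega_0$ itself.

\begin{lemma}\label{gauss}
Let $F_n$ be ultraviolet with $\|F_n\|\to s$.

(i) If $\omega$ is admissible, then $\omega(\Phi(F_n))\to0$.

(ii) If $\omega$ is locally normal to an admissible quasifree state, then $\omega(W(F_n))\to e^{-s^2/2}$.
\end{lemma}

\begin{proof}
In an admissible state we have $\omega(\Phi(F)^2)\le C\|F\|^2$ for data supported in a fixed compact set. Otherwise there would be a sequence of such data with norms tending to $0$ and $\omega(\Phi(F)^2)=1$, contrary to admissibility. By the Cauchy-Schwarz inequality, the functionals $F\mapsto\omega(\Phi(F))$ and $F\mapsto\omega(\Phi(G)\Phi(F))$ are therefore bounded on these data, for each $G\in\D$. They tend to zero along the weakly null sequence $F_n$. This proves (i).

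Let $\omega_0$ be admissible and quasifree. The quotient of $\omega_0(W(G)W(F_n)W(G'))$ by $\omega_0(W(G)W(G'))$ is the exponential of
\[
 -\tfrac12\omega_0(\Phi(F_n)^2)-\omega_0(\Phi(G)\Phi(F_n))-\omega_0(\Phi(F_n)\Phi(G')),
\]
which tends to $-s^2/2$. Weyl operators applied to the GNS vector span a dense subspace. So the unitaries $W(F_n)$ converge weakly to $e^{-s^2/2}$ times the identity, and their expectation values converge for every density matrix. All $W(F_n)$ belong to one bounded region, and (ii) follows.
\end{proof}

\section{Reflected waves}\label{waves}

Throughout this section $r_0$ and $\eta_0\in(0,\eta_+)$ satisfy
\begin{equation}\label{geom}
 2\eta_0<r_0,\qquad\mbox{and}\quad r_0+\eta_0<\pi\ \mbox{ if }\varepsilon=1 .
\end{equation}
Choose $\delta>0$ with $2\eta_0+2\delta<r_0$, and with $r_0+\eta_0+\delta<\pi$ if $\varepsilon=1$. Put $J=[-\eta_0-2\delta,\eta_0+\delta]$. Fix $\zeta\in C_0^\infty(\mathbb R)$ supported in $J$, with $0\le\zeta\le1$ and $\zeta=1$ on $[-\eta_0-\delta,\eta_0]$.

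\subsection{Outgoing and ingoing data}

We write $\hat g(k)=\int g(x)e^{-ikx}dx$. For real Schwartz functions let
\begin{equation}\label{half}
 [g]^2=\frac1{2\pi}\int|k||\hat g(k)|^2dk=\frac1{2\pi}\iint\frac{(g(x)-g(y))^2}{(x-y)^2}\,dx\,dy .
\end{equation}
If $g$ and $h$ have separated supports, the associated scalar product is
\begin{equation}\label{cross}
 [g,h]=-\frac1\pi\iint\frac{g(x)h(y)}{(x-y)^2}\,dx\,dy .
\end{equation}
The commutator of $(1-\partial_x^2)^{1/4}$ with $\zeta$ is bounded on $L^2$. Hence
\begin{equation}\label{cut}
 [\zeta g]\le[g]+C\|g\|_2 ,
\end{equation}
and this also holds for complex $g\in H^{1/2}$.

For real smooth $g,\ell$ supported in $J$, let $F(g,\ell)\in\D$ be the radial data which correspond to
\[
 v=g+\ell,\qquad v_\eta=-g'+\ell' .
\]
Thus $g$ is the outgoing part and $\ell$ the ingoing part.

\begin{lemma}\label{norm}
If $[g_n]$ and $[\ell_n]$ are bounded and $\|g_n\|_2+\|\ell_n\|_2\to0$, then $F(g_n,\ell_n)$ is ultraviolet and
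$\|F(g_n,\ell_n)\|^2=[g_n]^2+[\ell_n]^2+o(1)$.
\end{lemma}

\begin{proof}
The kernel of $(1-\partial_x^2)^{s/2}$ on the line is smooth off the diagonal, and there it decays exponentially with all derivatives. By the method of images, the kernel of $\Lambda^s$ on radial functions differs from it on $J\times J$ by a smooth function. Up to errors $O(\|g\|_2^2+\|\ell\|_2^2)$ we may therefore compute both norms on the line. This shows that $|F(g,\ell)|^2$ is of the order of that error, and that up to it $\|F(g,\ell)\|^2$ equals
\[
 \frac1{4\pi}\int\Big(\sqrt{1+k^2}\,|\hat g+\hat\ell|^2+\frac{k^2}{\sqrt{1+k^2}}\,|\hat g-\hat\ell|^2\Big)dk .
\]
Both weights differ from $|k|$ by at most one. The parallelogram identity completes the proof.
\end{proof}

\subsection{The reflection coefficient}

For $0<\tau<\eta_0$ let $\psi(\eta,k)$ solve $\psi''+(k^2+U)\psi=0$ with $\psi(\tau)=0$ and $\psi'(\tau)=1$. Define the entire functions
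\[
 D(k)=\psi'(\eta_0,k)-ik\psi(\eta_0,k),\qquad N(k)=\psi'(\eta_0,k)+ik\psi(\eta_0,k).
\]
Up to a factor, $D$ is the Jost function of one-dimensional scattering theory. The arguments of the next lemma are classical in that theory (cf.\ \cite{DT}). What matters here is that (ii) is uniform in $\tau$.

\begin{lemma}\label{jost}
(i) For real $k\ne0$ we have $|N|=|D|\neq0$. For fixed $\tau$ and $|k|\to\infty$ with $\Im k\ge0$,
\[
 D(k)=e^{-ik(\eta_0-\tau)}\big(1+O(|k|^{-1})\big),\qquad N(k)/D(k)=O(1).
\]
(ii) Under (A) there is $\kappa_0>0$, independent of $\tau$, such that $D\ne0$ and $|N|\le|D|$ whenever $\Im k\ge0$ and $|k|\ge\kappa_0$.

(iii) The zeros of $D$ in $\Im k>0$ are simple and form a finite set $\{i\kappa_j\}$ with
$\sum_j\kappa_j\le\frac12\int_\tau^{\eta_0}U_+\,d\eta$. The functions $k/D$ and $N/D$ are regular at $k=0$.
\end{lemma}

\begin{proof}
(i) For real $k$ the numbers $\psi(\eta_0)$ and $\psi'(\eta_0)$ are real and not both zero. Iteration of the Volterra equation
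\[
 \psi(\eta)=\frac{\sin k(\eta-\tau)}k-\int_\tau^\eta\frac{\sin k(\eta-s)}kU(s)\psi(s)\,ds
\]
gives $|k\psi|+|\psi'|\le C_\tau e^{(\eta-\tau)\Im k}$ for $\tau\le\eta\le\eta_0$, $\Im k\geq0$ and $|k|\ge1$. The same equation yields
$D=e^{-ik(\eta_0-\tau)}-\int_\tau^{\eta_0}e^{-ik(\eta_0-s)}U\psi\,ds$, and the asymptotics follow.

(ii) Let $P=\int_\tau^{\eta_0}|\psi|^2>0$ and $Q=\int_\tau^{\eta_0}(|\psi'|^2-U|\psi|^2)$. Integration by parts gives $\psi'(\eta_0)\ol{\psi(\eta_0)}=Q-k^2P$. Therefore
\[
 |D|^2-|N|^2=-4\Im\big(\bar k\,\psi'(\eta_0)\ol{\psi(\eta_0)}\big)=4\,\Im k\;(Q+|k|^2P).
\]
By Lemma \ref{semi}(ii) this is positive for $\Im k>0$ and $|k|>\kappa$. Take $\kappa_0=\kappa+1$.

(iii) If $D(k)=0$ and $\Im k>0$, then $\psi$ continues as a multiple of $e^{ik\eta}$ to an eigenfunction of $-d^2/d\eta^2-U1_{(\tau,\eta_0)}$ on $(\tau,\infty)$ with a Dirichlet condition. Its eigenvalue $k^2$ is real, so $k=i\kappa_j$. By (i) there are finitely many such zeros.

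The negative eigenvalues $E_j$ of $-d^2/d\eta^2-V$ on the line, with $0\le V\in L^1$, satisfy $\sum|E_j|^{1/2}\le\frac12\int V$. This is the theorem of Hundertmark, Lieb and Thomas \cite{HLT}. With $V=U_+1_{(\tau,\eta_0)}$ and the min-max principle it gives the stated bound.

Finally, let $k=is$ with $s$ real. Differentiating the equation for $\psi$ in $s$ gives $\psi\,\partial_s\psi'-\psi'\partial_s\psi=2sP$ at $\eta_0$. At a zero of $D(is)=\psi'+s\psi$ with $s\ge0$ we have $\psi(\eta_0)\ne0$, and so
\[
 \psi(\eta_0)\,\partial_sD(is)=2sP+\psi(\eta_0)^2>0 .
\]
All these zeros are thus simple. Since $N(0)=D(0)$, the last claim follows too.
\end{proof}

The next lemma completes an outgoing wave to an observable of $\Oin$. The contour $\Gamma$ is either the real axis, or the real axis with $(-\kappa_0,\kappa_0)$ replaced by the upper semicircle of radius $\kappa_0$.

\begin{lemma}\label{reflect}
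Let $g$ be a real Schwartz function. Suppose that $\hat g$ is holomorphic near the closed upper half plane, and that there
\[
 |\hat g(k)|\le C_j(1+|k|)^{-j}e^{(\eta_0-3\tau)\Im k}\qquad\mbox{for all } j .
\]
Suppose also that $k\hat g/D$ and $N\hat g/D$ have no poles on or above $\Gamma$. Put
\begin{equation}\label{ell}
 \ell(x)=-\frac1{2\pi}\int_\Gamma e^{ikx}\,\frac{N(k)}{D(k)}\,\hat g(k)\,dk .
\end{equation}
Then $F(\zeta g,\zeta\ell)$ is localized at time $\tau$ in $\{r<r_0-\tau\}$.
\end{lemma}

\begin{proof}
Define
\[
 v(\eta,x)=-\frac1{2\pi}\int_\Gamma e^{ikx}\,\frac{2ik\,\hat g(k)}{D(k)}\,\psi(\eta,k)\,dk .
\]
This is a smooth solution of (\ref{radial}) on $[\tau,\eta_0]\times\mathbb R$. The symmetry $k\mapsto-\bar k$ shows that $v$ and $\ell$ are real. At $\eta_0$ we have $2ik\psi=N-D$ and $2\psi'=N+D$, so the data of $v$ there are $(g+\ell,-g'+\ell')$.

At time $\tau$ we have $v=0$, and $v_\eta$ is the above integral with $\psi$ replaced by $1$. By Lemma \ref{jost}(i), $k\hat g/D$ is $O(|k|^{-j}e^{-2\tau\Im k})$ at infinity in the upper half plane. Closing the contour upwards shows that $v_\eta(\tau,x)=0$ for $x>-2\tau$. In the same way $g$ and $\ell$ vanish for $x>\eta_0-3\tau$.

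Let $w$ be the solution of (\ref{radial}) whose data at $\eta_0$ are formed from $\zeta g$ and $\zeta\ell$. The data of $v-w$ at $\eta_0$ are supported in $x\le-\eta_0-\delta$. By finite propagation speed, its data at $\tau$ are supported in $x\le-\tau-\delta$. Hence the data of $w$ at $\tau$ are supported in $x\le-\tau-\min(\tau,\delta)$.

For $\tau\le\eta\le\eta_0$ it follows that $w$ is supported in $-2\eta_0-2\delta\le x\le\eta_0$. This interval avoids $r=0$, and also $r=\pi$ in the closed case. So $w$ defines a radial solution of (\ref{kg}) on this time interval, with the required supports.
\end{proof}

\subsection{Construction of the observables}

\begin{prop}\label{seq}
Assume (A) or (B). There are times $\tau_n\to0$ and ultraviolet sequences $F_n,G_n$ with $\|F_n\|=\|G_n\|=1$ and the following properties. The data $F_n$ are localized at time $\tau_n$ in $\{r<r_0-\tau_n\}$. The data $G_n$ are localized at time $\eta_0$ in $\{r>r_0+\eta_0\}$. The limit $\rho=\lim(F_n,G_n)$ exists. Under (A) we have $\rho\ge1/\sqrt2$. Under (B), $\rho$ is bounded below by a positive constant depending only on $Z$.
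\end{prop}

\begin{proof}
We will find $\tau_n\to0$, functions $g_n,\ell_n$ as in Lemma \ref{reflect}, and real $h_n\in C_0^\infty(\eta_0,\eta_0+\delta)$, such that $\zeta g_n$, $\zeta\ell_n$ and $h_n$ tend to zero in $L^2$ and
\begin{equation}\label{goal}
 [h_n]\to1,\qquad [\zeta g_n],\,[\zeta\ell_n]\le1+o(1),\qquad [\zeta g_n,h_n]\ge c_0+o(1),
\end{equation}
with $c_0>0$. Put $\tilde F_n=F(\zeta g_n,\zeta\ell_n)$ and $\tilde G_n=F(h_n,0)$. Lemma \ref{norm} and polarization then give
\[
 \|\tilde F_n\|^2\le2+o(1),\qquad\|\tilde G_n\|\to1,\qquad(\tilde F_n,\tilde G_n)\ge c_0+o(1).
\]
In particular $\|\tilde F_n\|$ stays away from zero. After normalizing and passing to a subsequence we obtain the proposition with $\rho\ge c_0/\sqrt2$.

\emph{Case (A).} Choose a real $\gamma\in C_0^\infty(1,2)$ with $\int\gamma^2=\pi$, and let $\gamma_n(s)=n^{-1/2}\gamma(s/n)$. Define
\[
 g_n(\eta_0-e^{-s})=\gamma_n(s),\qquad g_n=0\ \mbox{ on }[\eta_0,\infty),\qquad h_n(x)=-g_n(2\eta_0-x),
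\]
and $\tau_n=e^{-2n}/3$. The support of $g_n$ lies in $[\eta_0-e^{-n},\eta_0-3\tau_n]$. So $\|g_n\|_2\to0$, and $\zeta g_n=g_n$ for large $n$. In logarithmic variables, (\ref{half}) and (\ref{cross}) become
\begin{align*}
 [g_n]^2=[h_n]^2&=\frac1\pi\int\gamma_n^2+\frac1{2\pi}\iint\frac{(\gamma_n(s)-\gamma_n(t))^2}{4\sinh^2\frac{s-t}2}\,ds\,dt,\\
 [g_n,h_n]&=\frac1\pi\iint\frac{\gamma_n(s)\gamma_n(t)}{4\cosh^2\frac{s-t}2}\,ds\,dt .
\end{align*}
We have $\|\gamma_n(\cdot+u)-\gamma_n\|_2\le C|u|/n$ and $\int du/(4\cosh^2\frac u2)=1$. Hence both expressions tend to $1$.

Take for $\Gamma$ the contour with the semicircle. Lemma \ref{reflect} applies by Lemma \ref{jost}(ii). Split $\ell_n=\ell_n^{(1)}+\ell_n^{(2)}$ into the contributions to (\ref{ell}) from the two half lines and from the semicircle. On the half lines $|N/D|=1$, so
\[
 [\ell_n^{(1)}]\le[g_n],\qquad\|\ell_n^{(1)}\|_2\le\|g_n\|_2 .
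\]
On the semicircle $|N/D|\le1$ and $|\hat g_n|\le C\|g_n\|_2$, with $C$ independent of $n$. So $\zeta\ell_n^{(2)}\to0$ in $H^1$. Together with (\ref{cut}) this proves (\ref{goal}) with $c_0=1$.

\emph{Case (B).} Choose $\tau=\tau_n\to0$ with $\int_\tau^{\eta_0}U_+\le Z/\tau$. By Lemma \ref{jost}(iii), $\sum_j\kappa_j\le Z/(2\tau)$. Fix $0\le\gamma\in C_0^\infty(3,4)$ with $[\gamma]=1$. Omitting the index $n$, we put
\[
 g^0(x)=\gamma\Big(\frac{\eta_0-x}\tau\Big),\qquad h(x)=-\gamma\Big(\frac{x-\eta_0}\tau\Big),\qquad
 \Theta(k)=\prod_j\frac{k-i\kappa_j}{k+i\kappa_j},
\]
and define $g$ by $\hat g=\Theta^2\widehat{g^0}$. This function is real, and the factor $\Theta$ cancels the zeros of $D$. Lemma \ref{reflect} therefore applies with $\Gamma=\mathbb R$. On the real axis $|\hat\ell|=|\hat g|=|\widehat{g^0}|$. Hence $[\ell]=[g]=[h]=1$, while the $L^2$ norms are $O(\tau^{1/2})$.

Insert $(y-x)^{-2}=\int_0^\infty te^{-t(y-x)}dt$ into (\ref{cross}), and use $\int g(x)e^{tx}dx=\hat g(it)$. With $\tilde\gamma(s)=\int\gamma(y)e^{-sy}dy$ the result is
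\[
 [g,h]=\frac1\pi\int_0^\infty s\,\Theta(is/\tau)^2\,\tilde\gamma(s)^2\,ds .
\]
The integrand is nonnegative, because $\Theta$ is real on the imaginary axis. For $s\ge2Z$ we have $\Theta(is/\tau)\ge1-2\tau\sum_j\kappa_j/s\ge1/2$. Thus
\[
 [g,h]\ge c_0:=\frac1{4\pi}\int_{2Z}^\infty s\,\tilde\gamma(s)^2ds>0 .
\]
The supports of $(1-\zeta)g$ and $h$ are at least $2\eta_0$ apart, so $[(1-\zeta)g,h]\to0$ by (\ref{cross}). With (\ref{cut}) this proves (\ref{goal}).
\end{proof}

\section{Joint spectral measures and correlations}

We can now state the main result. Note that every radius $r_0>0$, with $r_0<\pi$ in the closed case, satisfies (\ref{geom}) for small $\eta_0$.

\begin{theo}\label{main}
Assume (A) or (B), and let $r_0,\eta_0$ satisfy (\ref{geom}). There are real test functions $f_n\in C_0^\infty(\Oin)$ and $\tilde f_n\in C_0^\infty(\Oout)$, and a number $\rho\in(0,1]$, all independent of the state, with the following properties.

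(i) In every admissible state, in particular in every Hadamard state and every adiabatic vacuum, the means of $\varphi(f_n)$ and $\varphi(\tilde f_n)$ tend to $0$, their variances tend to $1$, and
\[
 \langle\varphi(f_n)\varphi(\tilde f_n)\rangle-\langle\varphi(f_n)\rangle\langle\varphi(\tilde f_n)\rangle\longrightarrow\rho .
\]

(ii) In every state which is locally normal to an admissible quasifree state, the joint distribution of $\varphi(f_n)$ and $\varphi(\tilde f_n)$ converges weakly to the centred Gaussian measure $\mu_\rho$ with covariance matrix
$\left(\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right)$. For all intervals $\mathcal B_1,\mathcal B_2$,
\[
 \langle\E_{f_n}(\mathcal B_1)\E_{\tilde f_n}(\mathcal B_2)\rangle\longrightarrow\mu_\rho(\mathcal B_1\times\mathcal B_2),
\]
and for $\Delta=[0,\infty)$,
\begin{equation}\label{quadrant}
 \langle\E_{f_n}(\Delta)\E_{\tilde f_n}(\Delta)\rangle-\langle\E_{f_n}(\Delta)\rangle\langle\E_{\tilde f_n}(\Delta)\rangle
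 \longrightarrow\frac{\arcsin\rho}{2\pi}.
\end{equation}

(iii) Under (A), in particular if $0\le\xi\le1/6$ and $mR$ is bounded near $\eta=0$, we have $\rho\ge1/\sqrt2$, and the limit (\ref{quadrant}) is at least $1/8$. Under (B), $\rho$ is bounded below by a positive constant depending only on $Z$.
\end{theo}

\begin{proof}
Take $F_n,G_n$ from Proposition \ref{seq}. By their localization, $\Phi(F_n)=\varphi(f_n)$ and $\Phi(G_n)=\varphi(\tilde f_n)$ with supports in $\Oin$ and $\Oout$. These regions are spacelike separated, so the two operators commute. For real $s,t$ the sequence $sF_n+tG_n$ is ultraviolet, and
\[
 \|sF_n+tG_n\|^2\to s^2+2\rho st+t^2 .
\]
Part (i) follows from the definition of admissibility and Lemmas \ref{adm} and \ref{gauss}(i).

The characteristic function of the joint distribution is $\omega(W(sF_n+tG_n))$. By Lemma \ref{gauss}(ii) it converges to $\exp(-(s^2+2\rho st+t^2)/2)$, so L\'evy's continuity theorem gives weak convergence. The marginals of $\mu_\rho$ have no atoms, and hence the probabilities of products of intervals converge. In suitable independent standard Gaussian coordinates, the positive quadrant is a sector of angle $\pi/2+\arcsin\rho$. Its measure is therefore $1/4+\arcsin(\rho)/(2\pi)$, which gives (\ref{quadrant}).

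Part (iii) is contained in Proposition \ref{seq} and Lemma \ref{semi}(i).
\end{proof}

Thus no admissible state has a truncated two-point function which vanishes for $d(y,y')>\eta+\eta'$. Under (A), the two measurements in (ii) have the same sign with limiting probability at least $3/4$. For independent measurements this probability would be $1/2$. The outer measurement can be made arbitrarily close to the fixed time $\eta_0$, and only the inner one moves towards $\eta=0$.

\section{Sharpness}

\subsection{The constant}

The bound is attained in the flat universe filled with a stiff fluid.

\begin{theo}\label{stiff}
Let $\varepsilon=m=\xi=0$ and $R=\eta^{1/2}$, so that (A) holds. There is a quasifree Hadamard state in which
\[
 \langle\varphi(f)\varphi(\tilde f)\rangle^2\le\tfrac12\,\langle\varphi(f)^2\rangle\langle\varphi(\tilde f)^2\rangle
\]
for every $r_0$ and all real $f\in C_0^\infty(\Oin)$, $\tilde f\in C_0^\infty(\Oout)$. Hence the constants $1/\sqrt2$ and $1/8$ in Theorem \ref{main} are optimal.
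\end{theo}

The state is a conformal image of a de Sitter vacuum, whose entanglement across a sphere was computed by Maldacena and Pimentel. The value $1/\sqrt2$ is implicit in their formula \cite[(3.17)]{MP} at $\nu=0$, $p\to0$. We give a direct proof of the inequality.

\begin{proof}
Here $U=1/(4\eta^2)$. Define the state by (\ref{twopoint}) with $T=(\pi\eta/4)^{1/2}H_0^{(2)}(k\eta)$. The logarithmic singularity at $k=0$ is square integrable. The same $U$ arises on de Sitter spacetime, $R=1/\eta$, for $\xi=0$ and $m^2=9/4$. There $T$ is the mode function of the Bunch-Davies state, which is Hadamard \cite{Allen}. So our state is Hadamard too.

By \cite[10.9.1, 10.9.5]{DLMF}, with $\gamma_E$ denoting Euler's constant,
\begin{align*}
 \psi_1&:=\eta^{1/2}J_0(k\eta)=\frac{2\eta^{1/2}}\pi\int_0^{\pi/2}\cos(k\eta\cos\theta)\,d\theta,\\
 \psi_2&:=\eta^{1/2}Y_0(k\eta)-\frac2\pi\,\psi_1\log k
 =\frac{4\eta^{1/2}}{\pi^2}\int_0^{\pi/2}\cos(k\eta\cos\theta)\big(\gamma_E+\log(2\eta\sin^2\theta)\big)d\theta .
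\end{align*}
These are superpositions of $\cos(sk)$ with $0\le s\le\eta$. Hence the operators $\psi_j(\eta,K)$ enlarge supports by at most $\eta$. With $L=\frac2\pi\log K$ we obtain
\[
 \K f=\frac{\sqrt\pi}2\big(p+i(q+Lp)\big),\qquad
 \K\tilde f=\frac{\sqrt\pi}2\big(\tilde p+i(\tilde q+L\tilde p)\big),
\]
where $p,q$ are real test functions in $\{r<r_0\}$ and $\tilde p,\tilde q$ are real test functions in $\{r>r_0\}$.

Let $X$ be the part of $L$ which maps from the ball to its exterior. We claim that $\|X\|\le1$. From $\log k^2=\int_0^\infty\big((1+t)^{-1}-(k^2+t)^{-1}\big)dt$ and the Yukawa kernel, $X$ has the kernel $-(2\pi^2)^{-1}|y-y'|^{-3}$. This kernel is invariant under the inversion $u(y)\mapsto|y|^{-3}u(y/|y|^2)$, which is unitary on $L^2(\mathbb R^3)$. Inverting about a point of the sphere $r=r_0$, we may replace the ball and its exterior by complementary half spaces. Let $z,z'>0$ be the distances from the dividing plane. Integrating the modulus of the kernel over the parallel directions gives $1/(\pi(z+z'))$, and
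\[
 \int_0^\infty\frac{z'^{-1/2}\,dz'}{\pi(z+z')}=z^{-1/2}.
\]
The Schur test proves the claim.

Write $q+Lp=u+Xp$ with $u$ supported in the ball, and $\tilde q+L\tilde p=\tilde u+X^*\tilde p$ with $\tilde u$ supported outside. Up to the common factor $\pi/4$, the two variances are
\[
 \|p\|_2^2+\|u\|_2^2+\|Xp\|_2^2\ge\|u\|_2^2+2\|Xp\|_2^2,\qquad
 \|\tilde p\|_2^2+\|\tilde u\|_2^2+\|X^*\tilde p\|_2^2\ge\|\tilde u\|_2^2+2\|X^*\tilde p\|_2^2 .
\]
Up to the same factor, the covariance is $\langle u|X^*\tilde p\rangle+\langle Xp|\tilde u\rangle$. By the Cauchy-Schwarz inequality its modulus is at most
\[
 \frac1{\sqrt2}\big(\|u\|_2^2+2\|Xp\|_2^2\big)^{1/2}\big(2\|X^*\tilde p\|_2^2+\|\tilde u\|_2^2\big)^{1/2}. \qedhere
\]
\end{proof}

\subsection{States without correlations beyond the horizon}

\begin{theo}\label{none}
(i) Let $U=c\eta^{-\beta}$ near $\eta=0$, with real $c$ and $\beta$. If $c>0$ and $\beta>2$, there is a homogeneous and isotropic Hadamard Fock state which is a product state for any two open regions with disjoint pasts. For all other $c,\beta$ no Hadamard state is uncorrelated between all such regions.

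(ii) Let $U$ be arbitrary and $\tau_0\in(0,\eta_+)$. There is a homogeneous and isotropic Hadamard Fock state which is a product state for any two open regions in $\{\eta>\tau_0\}$ with disjoint pasts.
\end{theo}

Part (ii) is an analogue, with pure states, of the result of Sanders \cite{Sanders23} on Minkowski spacetime. The proof uses the adiabatic iteration of \cite{Parker,LR}.

\begin{proof}
(i) If $c\le0$ or $\beta\le2$, condition (B) holds and Theorem \ref{main} applies. So let $c>0$ and $\beta>2$, and choose $\eta_1$ such that $U=c\eta^{-\beta}$ on a neighbourhood of $(0,\eta_1]$.

\emph{Adiabatic estimates.} Put $\Omega_0=(k^2+U)^{1/2}$ and $\lambda=(\eta\Omega_0)^{-1}$. Then $\lambda\le C\eta^{\beta/2-1}$ and $\lambda\le(k\eta)^{-1}$. Consequently
\[
 \lambda\le Ck^{-\alpha}\quad\mbox{with }\alpha=1-2/\beta>0,\qquad\int_0^{\eta_1}\lambda\,\frac{d\eta}\eta\le C .
\]
With $y_n=\log\Omega_n$ define
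\[
 \Omega_{n+1}^2=\Omega_0^2+\tfrac14y_n'^2-\tfrac12y_n'',\qquad e_n=\Omega_{n+1}^2-\Omega_n^2,\qquad
 w_n=(2\Omega_n)^{-1/2}\exp\Big(-i\int_{\eta_1}^\eta\Omega_n\Big).
\]
Then $w_n''+\Omega_0^2w_n=e_nw_n$.

Let $S^j$ be the class of functions $u$ with $|(\eta\partial_\eta)^lu|\le C_l\lambda^j$ for all $l$, uniformly in $0<\eta\le\eta_1$ and large $k$. We have $\eta y_0'=-\frac\beta2U/(k^2+U)\in S^0$. So $\lambda\in S^1$ and $e_0\in\eta^{-2}S^0=\Omega_0^2S^2$. Suppose that $e_j\in\Omega_0^2S^{2j+2}$ for $j<n$. Then $\Omega_n^2/\Omega_0^2-1\in S^2$, so that $\Omega_n$ is well defined for large $k$. Moreover $\eta y_n'\in S^0$ and $y_n-y_{n-1}\in S^{2n}$. It follows that
\[
 e_n=\tfrac14(y_n+y_{n-1})'(y_n-y_{n-1})'-\tfrac12(y_n-y_{n-1})''\in\eta^{-2}S^{2n}=\Omega_0^2S^{2n+2}.
\]
By induction,
\begin{equation}\label{err}
 \int_0^{\eta_1}\frac{|e_n|}{\Omega_n}\,d\eta\le C_n\int_0^{\eta_1}\lambda^{2n+1}\frac{d\eta}\eta\le C_n'k^{-2n\alpha}.
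\end{equation}
For $n=0$ this holds for all $k\ge0$.

Write the data of a solution of the mode equation as $a_n(w_n,w_n')+b_n(\ol{w_n},\ol{w_n'})$. Variation of constants gives $|a_n'|+|b_n'|\le(|e_n|/\Omega_n)(|a_n|+|b_n|)$. By (\ref{err}) and Gronwall's inequality, the linear map which transports $(a_n,b_n)$ from $\tau$ to $\eta\in[\tau,\eta_1]$ converges as $\tau\to0$. It differs from the identity by $O(k^{-2n\alpha})$, uniformly in $\tau$ and $\eta$.

\emph{The state.} Let $T^\tau(\cdot,k)$ be the solution of (\ref{mode}) whose data at $\tau$ are those of $w_0(\cdot,0)$. These data do not depend on $k$. Its coefficients at $\tau$ satisfy
\[
 |a_0|+|b_0|\le C\big(\Omega_0(\tau,k)/\Omega_0(\tau,0)\big)^{1/2}\le C'(1+k)^{1/2}.
\]
For fixed $k$ and $\tau\to0$, we have $\Omega_0(\tau,k)/\Omega_0(\tau,0)\to1$ and $\lambda\to0$. Also $\int_\tau^{\eta_1}(\Omega_0(\eta,k)-\Omega_0(\eta,0))\,d\eta$ converges, since the integrand lies between $0$ and $k$. Hence $b_0(\tau)\to0$, and $a_0(\tau)$ tends to a number of modulus one.

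So $T^\tau$ converges to a mode function $T$. The bounds on $T^\tau$ are polynomial in $k$, uniformly in $\tau$ and locally uniformly in $\eta$. We take the Fock state defined by $T$.

For $u\in C_0^\infty(\Se)$, the function $T^\tau(\eta,K)u$ solves (\ref{kg}) with data proportional to $u$ at time $\tau$. For $\eta>\tau$ it is therefore supported within distance $\eta$ of $\supp u$. By dominated convergence the same holds for $T(\eta,K)u$, and likewise for $\ol T$. If $f,\tilde f$ are supported in open regions with disjoint pasts, then $d(y,y')>\eta+\eta'$ on their supports. Hence $\K f$ and $\K\tilde f$ have disjoint supports, and the two-point function (\ref{twopoint}) vanishes. For a quasifree state this is the product property.

\emph{The Hadamard property.} As $\eta\to0$ we have $\Omega_n/\Omega_0\to1$ and $y_n'/\Omega_n\to0$. So the coefficients of $T$ satisfy $|a_n|\to1$ and $b_n\to0$ for every $n$. Hence $a_n(\eta_1)=O(1)$ and $b_n(\eta_1)=O(k^{-2n\alpha})$.

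Now take the reference state from the proof of Lemma \ref{adm}, with $\eta_1$ in place of $\eta_0$. Apply the same iteration to $U^{\rm ref}$ on a compact interval which reaches from the static era to $\eta_1$. The induction, now with $\partial_\eta$ in place of $\eta\partial_\eta$ and $1/k$ in place of $\lambda$, gives $e_n=O(k^{-2n})$. In the static era $w_n$ is the ground state mode up to a phase. Near $\eta_1$ it agrees with the previous $w_n$, because the iteration is local. Thus $a_n^{\rm ref}(\eta_1)=O(1)$ and $b_n^{\rm ref}(\eta_1)=O(k^{-2n-1})$.

Write $T=aT^{\rm ref}+b\,\ol{T^{\rm ref}}$ near $\eta_1$. Then $|a|^2=1+|b|^2$, and $|b|=|a_nb_n^{\rm ref}-b_na_n^{\rm ref}|$ decreases faster than any power of $k$. The Cauchy data of the two two-point functions therefore differ by bounded, rapidly decreasing functions of $K$. These have smooth kernels, so our state is Hadamard.

(ii) The construction used only equation (\ref{kg}). Apply it to a smooth potential which equals $\eta^{-4}$ near $0$ and equals $U$ for $\eta>\tau_0/2$. Continue the resulting mode function from $\eta>\tau_0/2$ to earlier times with the true potential $U$. The state so obtained is Hadamard, and its two-point function in $\{\eta>\tau_0\}$ is unchanged.
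\end{proof}

The potential $U=\eta^{-4}$ occurs in the flat big bang model $R=\eta e^{-1/\eta}$ with $m=0$ and $\xi=1/3$. It also occurs in the flat contracting model $R=\eta^{-2}$ with $m=1$ and $\xi=1/6$. Neither the restriction on $\xi$ nor the boundedness of $mR$ can therefore be omitted from Theorem \ref{main}(iii).

\medskip\noindent
{\bf Remark:} Theorem \ref{main} concerns correlations of a free field on a fixed background. It does not assert entanglement. The correlations are carried by short wavelengths at early times, and by Theorem \ref{none}(ii) no bound valid for all Hadamard states survives once an initial time interval is excluded. Their size at a given later time and on macroscopic scales depends on the state.

\end{document}
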